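\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varpi}
\newcommand{\la}{\lambda}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\UA}{U_{\A}}
\newcommand{\Vmin}{V_{\min}}
\newcommand{\Vmax}{V_{\max}}
\newcommand{\Rhat}{\widehat{R}}
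\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}

\begin{document}
\title[Quantum minors of prescribed highest weights]{The algebra generated by the quantum minors of prescribed highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(\la)$ be a simple module of a quantized enveloping algebra. Dey proved that, for the quasi-minuscule modules of $G_2$, $F_4$ and $E_8$, all matrix coefficients of $V(\la)$ are polynomials over $\mathbb Q(q)$ in the generalized quantum minors of $V(\la)$. We determine all highest weights $\la$ with this property, in every type, and show that the polynomials can then be taken over $\mathbb Z[q^{\pm1}]$. More generally, for an arbitrary set of highest weights of a reductive group, we give a necessary and sufficient condition for its minors to generate the quantized coordinate ring. The condition does not depend on the ground ring or on $q$. For every non-zero $\la$ of a simple group, we also prove that the quantized coordinate ring is finite over the algebra generated by the minors of $V(\la)$, and we compute the skew field of fractions of this algebra.
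\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a connected reductive complex algebraic group with Weyl group $W$. The generalized minors $\Delta_{u\la,v\la}$ $(u,v\in W)$ of Fomin and Zelevinsky \cite{FZ}, and their quantum analogs \cite{BZ}, are the matrix coefficients of $V(\la)$ between extremal weight vectors. Unless $\la$ is minuscule, they fill only a part of the representing matrix, and usually a very small part. The problem of recovering the other entries from them arose in the construction of cluster structures on $\OO(G)$ and $\OO_q(G)$.

For a simply connected simple group outside the types $G_2$, $F_4$, $E_8$, the problem can be avoided by using minuscule modules \cite{IOS}. Work in the three remaining types has concentrated on the quasi-minuscule module, where only the zero weight is missing. Oya \cite{Oya} treated $G_2$ and $E_8$ over $\mathbb C$. Oya, Qin and Yakimov \cite{OQY} proved generation by minors in the quantum setting, over $\mathbb Z[q^{\pm1/2},(q^2+1)^{-1}]$ for $G_2$ and over $\mathbb Q(q^{1/2})$ for $E_8$. At $q=1$ they obtained it over $\mathbb Z[\frac12]$ and $\mathbb Z$ respectively. Dey \cite[Theorem A]{Dey} showed that in all three types the minors of the quasi-minuscule module alone generate $\OO_q(G)$ over $\mathbb Q(q)$. Most recently, Desmet and Dey \cite{DD} expressed the coefficients of the quasi-minuscule module through its minors over $\mathbb C$, at $q=1$, in all types except $A_1$ and $B_n$. They left open the integral version in type $F_4$.

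In this article the highest weights, the group and the ground ring are all arbitrary. For a commutative ring $\Bbbk$ and $q\in\Bbbk^\times$, let $\OO_q(G)_\Bbbk$ be the specialization of Lusztig's integral form of $\OO_q(G)$. Let $X$ be the character lattice of a maximal torus of $G$.

\begin{theoremA}[= Theorem \ref{thm:main}]
Let $\Lambda\subseteq X$ be any set of dominant weights, $\Bbbk$ any non-zero commutative ring, and $q\in\Bbbk^\times$. The minors $\Delta_{u\la,v\la}$ with $\la\in\Lambda$ and $u,v\in W$ generate the $\Bbbk$-algebra $\OO_q(G)_\Bbbk$ if and only if the following two conditions hold.
\begin{enumerate}
\item[(M1)] The set $W\Lambda$ generates $X$ as a monoid.
\item[(M2)] For every root $\alpha$ there is $\mu\in W\Lambda$ with $\langle\mu,\alpha^\vee\rangle=1$.
\end{enumerate}
\end{theoremA}

When $\Lambda$ has one element, this gives the exact range of validity of Dey's theorem. We number the simple roots as in Bourbaki.

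\begin{corollaryB}[= Corollary \ref{cor:single}]
Let $\g$ be simple and let $\la=\sum_i\la_i\vp_i\neq0$ be dominant. All matrix coefficients of $V(\la)$ are polynomials over $\mathbb Q(q)$ in the minors of $V(\la)$ if and only if $\la$ is as in the table below. In that case the coefficients lying in the integral form are polynomials in these minors over $\mathbb Z[q^{\pm1}]$.
\begin{center}
\smallskip
\begin{tabular}{c|p{0.74\textwidth}}
$A,D,E$ & $\la_i=1$ for some $i$\\
$B_n$ & $\la_n=1$, and either $\la_{n-1}=0$ or $\la_i=1$ for some $i<n$\\
$C_n$ & $\la_i=1$ for some $i<n$, and the last non-zero $\la_j$ is $1$\\
$F_4$ & $1\in\{\la_3,\la_4\}$, and either $\la_1=1$ or the first non-zero term of $\la_2,\la_3,\la_4$ is $1$\\
$G_2$ & $\la=\vp_1$ or $\la=\vp_1+\vp_2$
\end{tabular}
\smallskip
\end{center}
\end{corollaryB}

The highest short root occurs in the table exactly outside the types $A_1$ and $B_n$. So the theorems of \cite{Dey} and \cite{DD} hold over $\mathbb Z[q^{\pm1}]$, and the exceptions in \cite{DD} are necessary. In type $E_8$, each of the eight fundamental modules suffices on its own, and so does $V(\la)$ whenever one coordinate of $\la$ is $1$, however large the others are.

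Our second theorem also covers the weights outside the table. It says that, if fractions are allowed, the only obstruction comes from the grading of $\OO_q(G)$ by pairs of weights. We state it here for one module.

\begin{theoremC}[see Theorems \ref{thm:finite} and \ref{thm:birational}]
Let $G$ be simple and simply connected, let $\la\ne0$ be any dominant weight, and work over $\mathbb Z[q^{\pm1}]$. Let $M_\la$ be the algebra generated by the minors of $V(\la)$, and $L$ the lattice generated by their degrees $(u\la,v\la)$. Then $\OO_q(G)$ is finitely generated as a left and as a right $M_\la$-module. A non-zero homogeneous element of $\OO_q(G)$ is a fraction of elements of $M_\la$ if and only if its degree lies in $L$.
\end{theoremC}

The earlier proofs use explicit morphisms out of the tensor square of the quasi-minuscule module. Ours works on the translates $uB_-Bv^{-1}$ of the big cell, which are described in Section \ref{cells}. Section \ref{finite} proves the finiteness statement by a growth estimate. In Section \ref{minors} we suppose that the minors lie in a maximal proper subalgebra, and use its conductor to select a family of cells. On these cells, (M2) yields the coordinates attached to some simple roots. We spread them along the Dynkin diagram, and then reach all other coordinates by passing between adjacent cells. Studying a maximal subring through its conductor is an idea from commutative algebra \cite{FO}. Remark \ref{limits} lists what the method does not give.

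\section{Preliminaries}\label{prelim}

\subsection{The quantized enveloping algebra and its modules}

Let $\widetilde G\to G$ be the finite central covering of $G$ by the product of a simply connected semisimple group, with Lie algebra $\g$, and the connected center of $G$. Its character lattice is $P=\bigoplus_{i\in I}\mathbb Z\vp_i\oplus P_0$, where $W$ fixes $P_0$. The sublattice $X\subseteq P$ has finite index and contains the root lattice $Q$. We write $P_+$ for the dominant weights, $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$, and
\[
\mu_i:=\langle\mu,\alpha_i^\vee\rangle\qquad(\mu\in P,\ i\in I).
\]
Fix a $W$-invariant positive definite rational form on $P\ot\mathbb Q$ with $(\alpha,\alpha)=2$ on the short roots of each simple factor. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$, $\A=\mathbb Z[q^{\pm1}]$ and $\K=\mathbb Q(q)$. The sign $\doteq$ means equality up to a unit of $\A$.

The algebra $U=U_q(\g)$ over $\K$ has the coproduct
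\[
E_i\mapsto E_i\ot1+K_i\ot E_i,\qquad F_i\mapsto F_i\ot K_i^{-1}+1\ot F_i,\qquad K_i\mapsto K_i\ot K_i,
\]
and its antipode satisfies $S(E_i)=-K_i^{-1}E_i$. Modules are of type $1$ and graded by $P$. The simple finite-dimensional ones are the $V(\la)$, $\la\in P_+$. Let $U_\A^\pm$ be the $\A$-algebras generated by the divided powers $E_i^{(n)}$, respectively $F_i^{(n)}$. Let $\UA$ be the algebra of operators generated by $U_\A^\pm$, the $K_i^{\pm1}$ and the projectors $1_\mu$ onto the weight spaces.

We regard $V^*$ as a right module, and say that $\xi\in V^*$ has weight $\mu$ if $\xi=\xi1_\mu$. Let $e_\la\in V(\la)$ be a highest weight vector. The extremal vector $e_{w\la}$ is obtained from it by applying maximal divided powers of the $F_i$ along a reduced word of $w$. Let $\xi_{w\la}$ be the functional of weight $w\la$ with $\xi_{w\la}(e_{w\la})=1$. We use two lattices in $V(\la)$,
\[
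\Vmin(\la):=\UA e_\la\ \subseteq\ \Vmax(\la):=\{z\mid \xi_\la(\UA z)\subseteq\A\},
\]
and write $\Vmin(\la)^*\subseteq V(\la)^*$ for the $\A$-dual of the first. The following facts come from the theory of canonical bases \cite[14.3.2, 14.4.11, Chapters 21 and 27]{Lu1}.

\smallskip
\noindent\emph{(P1)} The lattice $\Vmin(\la)$ has an $\A$-basis of weight vectors. It equals $U_\A^+e_{w_0\la}$, and it equals $\UA e_{w\la}$ for every $w$. As a $U_\A^-$-module it is defined by the relations $F_j^{(n)}e_\la=0$ for $j\in I$, $n>\la_j$. Symmetrically, $\xi_\la\UA=\xi_\la U_\A^+=\xi_{w\la}\UA$ is $\A$-free and is defined over $U^+_\A$ by the relations $\xi_\la E_j^{(n)}=0$ for $n>\la_j$.

\smallskip
\noindent\emph{(P2)} The embedding $V(\la+\mu)\to V(\la)\ot V(\mu)$ sends $e_{w(\la+\mu)}$ to $e_{w\la}\ot e_{w\mu}$. It maps $\Vmin(\la+\mu)$ onto an $\A$-direct summand of $\Vmin(\la)\ot\Vmin(\mu)$.

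\subsection{Integral coordinate rings and generalized quantum minors}

Let $\OO_\K=\bigoplus_{\la\in P_+}V(\la)^*\ot V(\la)$ be the span of the matrix coefficients $c(\xi,z)\colon x\mapsto\xi(xz)$. We denote the Peter--Weyl components of $f\in\OO_\K$ by $f_\la$. The product is
\[
c(\xi,z)\,c(\xi',z')=c(\xi\ot\xi',z\ot z'),\qquad (\xi\ot\xi')(z\ot z')=\xi(z)\xi'(z').
\]
The two actions are $x\cdot c(\xi,z)\cdot y=c(\xi y,xz)$, and multiplication is a module map for each of them. If $\xi$ and $z$ have weights $\mu$ and $\nu$, then $c(\xi,z)$ has \emph{degree} $(\mu,\nu)$, \emph{row weight} $\mu$ and \emph{column weight} $\nu$. The algebra $\OO_\K$ is a noetherian domain \cite[9.1.9, 9.2.2]{Jo2}. Let $\cF$ be its skew field of fractions.

Lusztig's integral form for $\widetilde G$ is
\[
\OO:=\{f\in\OO_\K\mid f(\UA)\subseteq\A\}.
\]
It is a Hopf algebra over $\A$, and $\OO/(q-1)\OO$ is a commutative domain \cite[Section 3]{Lu2}. The integral form for $G$ is the subalgebra $\OO_X$ spanned by the elements with row weight in $X$. Thus $\OO_q(G)_\Bbbk=\OO_X\ot_\A\Bbbk$.

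For $\la\in P_+$ and $u,v\in W$, the \emph{generalized quantum minor} is
\[
t^\la_{u,v}=\Delta_{u\la,v\la}:=c(\xi_{u\la},e_{v\la})\in\OO .
\]
We have $t^\la_{u,v}t^\mu_{u,v}=t^{\la+\mu}_{u,v}$ by \cite[(9.13)]{BZ}, so $\mu\mapsto t_{u,v}^\mu$ extends to a homomorphism $P\to\cF^\times$. If $\mu_i=0$, then $t^\mu_{u,v}$ is unchanged when $u$ or $v$ is multiplied by $s_i$ on the right. Let $D_\la$ be the $\A$-span of all the $t^\la_{u,v}$. For $\Lambda\subseteq P_+$, let $M_\Lambda$ be the $\A$-algebra generated by the $D_\la$, $\la\in\Lambda$.

The extremal columns and rows of $V(\la)$ span the spaces
\begin{align*}
\cC_v(\la)&:=c(\Vmin(\la)^*,e_{v\la})=\OO\cap c(V(\la)^*,e_{v\la}),\\
\cR_u(\la)&:=c(\xi_{u\la},\Vmax(\la))=\OO\cap c(\xi_{u\la},V(\la)).
\end{align*}
A product of subspaces always means the span of the products. By (P2),
\begin{equation}\label{eq:cartan}
\cC_v(\la)\,\cC_v(\mu)=\cC_v(\la+\mu).
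\end{equation}

We use two symmetries. The anti-involution $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$, $1_\mu\mapsto1_\mu$ respects the coproduct. It induces an algebra automorphism of $\OO$, called \emph{transposition}, which exchanges $\cR_w(\la)$ with $\cC_w(\la)$ and sends $t^\la_{u,v}$ to a unit multiple of $t^\la_{v,u}$. The involution $E_i\leftrightarrow F_i$, $1_\mu\mapsto1_{-\mu}$ reverses the coproduct. It induces an anti-automorphism of $\OO$ which maps $M_\Lambda$ onto $M_{-w_0\Lambda}$.

A \emph{block} is a $\UA$-subbimodule of $\OO$ that is finitely generated over $\A$. Sums and products of blocks are blocks. The intersection of $\OO$ with a finite sum of Peter--Weyl summands is a block, so every finite subset of $\OO$ lies in a block.

\begin{lemma}\label{lem:commute}
Any two blocks $H,H'$ satisfy $HH'=H'H$. Moreover,
\[
\cC_1(\nu)\,\cC_{w_0}(\nu')=\cC_{w_0}(\nu')\,\cC_1(\nu),\qquad
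\OO=\sum_{\nu,\nu'\in P_+}\cC_1(\nu)\,\cC_{w_0}(\nu').
\]
\end{lemma}

\begin{proof}
The braiding $\Rhat$ is composed of the flip, the scalars $q^{-(\wt z,\wt z')}$, and the quasi-$R$-matrix. The quasi-$R$-matrix and its inverse have components in $U_\A^-\ot U_\A^+$ \cite[24.1.6, 32.1.5]{Lu1}. We have
\[
c(\xi\ot\xi',z\ot z')=c\big((\xi\ot\xi')\Rhat^{-1},\Rhat(z\ot z')\big).
\]
For homogeneous $f,g$, this writes $fg$ as a sum of terms $q^n(x\cdot g\cdot x')(y\cdot f\cdot y')$ with $x,x',y,y'\in\UA$. Each exponent $n$ is an integer because $(P,Q)\subseteq\mathbb Z$. This proves the first assertion. The second follows from the same identity, since $\Rhat$ maps $e_\nu\ot e_{w_0\nu'}$ to a power of $q$ times $e_{w_0\nu'}\ot e_\nu$. Finally, the spaces $\cC_1(\nu)$ and $\cC_{w_0}(\nu)$ generate the $\A$-algebra $\OO$ by \cite[Proposition 3.3]{Lu2}. Together with \eqref{eq:cartan} this gives the last assertion.
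\end{proof}

\subsection{Relations of rank one}

For $u,v\in W$ and $i\in I$, put
\begin{equation}\label{eq:abcd}
\begin{pmatrix}\ma&\mb\\ \mc&\md\end{pmatrix}:=
\begin{pmatrix}t^{\vp_i}_{u,v}&t^{\vp_i}_{u,vs_i}\\[2pt] t^{\vp_i}_{us_i,v}&t^{\vp_i}_{us_i,vs_i}\end{pmatrix},
\qquad \mx_i^{u,v}:=\ma^{-1}\mb,\qquad \my_i^{u,v}:=\ma^{-1}\mc .
\end{equation}
If $\mu_i=0$, then $t_{u,v}^\mu$ commutes with all four entries. When $us_i>u$ and $vs_i>v$, the entries satisfy the quantum matrix relations
\begin{equation}\label{eq:qmat}
\begin{gathered}
\ma\mb=q_i\mb\ma,\quad \mc\md=q_i\md\mc,\quad \ma\mc=q_i\mc\ma,\quad \mb\md=q_i\md\mb,\quad \mb\mc=\mc\mb,\\
\ma\md-q_i\mb\mc=\md\ma-q_i^{-1}\mb\mc=t_{u,v}^{2\vp_i-\alpha_i};
\end{gathered}
\end{equation}
compare \cite[Theorem 10.2]{BZ} and \cite[Proposition 3.2]{GLS}. For $u=v=1$, these follow by taking coefficients of the highest weight vector $e_{\vp_i}\ot e_{s_i\vp_i}-q_ie_{s_i\vp_i}\ot e_{\vp_i}$ and transposing. The general case follows by applying maximal divided powers along reduced words of $u$ and $v$.

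For arbitrary $u,v$, the matrix \eqref{eq:abcd} arises from such a matrix by permuting rows and columns. Hence $\ma\mb\doteq\mb\ma$ and $\ma\mc\doteq\mc\ma$ always hold, and there are $\epsilon,\epsilon',\epsilon''\in\A^\times$ with
\begin{equation}\label{eq:det}
t_{u,v}^{2\vp_i-\alpha_i}=\epsilon\,\ma\md+\epsilon'\mc\mb,\qquad
t_{u,v}^{-\alpha_i}=\epsilon\,\ma^{-1}\md+\epsilon''(\ma^{-1}\mc)(\ma^{-1}\mb).
\end{equation}

\begin{lemma}\label{lem:exchange}
For $\mu\in P_+$ and $i\in I$ there is $\mu'\in P_+$ such that, for all $u,v\in W$,
\[
t^{\mu'}_{u,v}\in t^\mu_{u,vs_i}\OO+t^\mu_{us_i,vs_i}\OO
\qquad\text{and}\qquad
t^{\mu'}_{u,v}\in t^\mu_{us_i,v}\OO+t^\mu_{us_i,vs_i}\OO .
\]
\end{lemma}

\begin{proof}
The element $t_{u,v}^{2\vp_i-\alpha_i}$ commutes with $\ma$ and $\mc$ and lies in $\ma\OO+\mc\OO$. By induction, its $m$-th power lies in $\sum_j\ma^j\mc^{m-j}\OO$. Put $n=\mu_i$. For $m=2n$ this sum is contained in $\ma^n\OO+\mc^n\OO$. So $\mu':=\mu-n\vp_i+2n(2\vp_i-\alpha_i)$ satisfies $t_{u,v}^{\mu'}\in t^\mu_{u,v}\OO+t^\mu_{us_i,v}\OO$. As $\mu'_i=0$, replacing $v$ by $vs_i$ gives the first inclusion. The second is its transpose.
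\end{proof}

\section{Translates of the big cell}\label{cells}

\subsection{The covering property}

\begin{lemma}\label{lem:unity}
For all $\la\in P_+$ and $v\in W$ we have $\sum_{u\in W}t^\la_{u,v}\OO=\OO$.
\end{lemma}

\begin{proof}
Call this right ideal $\mathfrak r_v(\la)$. Let $v'\in W$. Repeated use of Lemma \ref{lem:exchange} shows that $\mathfrak r_v(\la)\supseteq\mathfrak r_{v'}(\mu)$ for some $\mu\in P_+$. So we may assume $v=1$, and $\mathfrak r_1(\la)$ contains $c(\xi_\mu,e_{w_0\mu})$ for some $\mu$. Every $E_j$ kills $t^\la_{u,1}$, so $\mathfrak r_1(\la)$ is stable under the left action of $U_\A^+$. It therefore contains $c(\xi_\mu,z)$ for all $z\in\Vmin(\mu)$. If $\{z_r\}$ is a basis of $\Vmin(\mu)$ with dual basis $\{z_r^*\}$, the antipode axiom gives
\[
1=\sum_rc(\xi_\mu,z_r)\,S\big(c(z_r^*,e_\mu)\big)\in\mathfrak r_1(\la).\qedhere
\]
\end{proof}

The next statement is due to Joseph \cite{Jo1} for generic $q$, and Tanisaki \cite{Ta} established the covering property at roots of unity. We need it over $\A$, so we include a proof.

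\begin{proposition}\label{prop:cover}
For every $\la\in P_+$ there is $\mu\in P_+$ such that
\[
\cC_v(\la+\mu')=\sum_{u\in W}t^\la_{u,v}\,\cC_v(\mu')\qquad(v\in W,\ \mu'\in\mu+P_+).
\]
\end{proposition}

\begin{proof}
The assertion says that the restrictions of the functionals in $\xi_{u\la}\ot\Vmin(\mu')^*$, $u\in W$, span $\Vmin(\la+\mu')^*$. It is thus independent of $v$, and we take $v=1$. By \eqref{eq:cartan} it is enough to prove it for one weight $\mu'$.

Step 1. By Lemma \ref{lem:unity}, $1=\sum_ut^\la_{u,1}f_u$ with $f_u\in\OO$ of column weight $-\la$. Choose $d$ such that all homogeneous elements of $U^+$ of height greater than $d$ kill the $f_u$. Choose $\nu\in\la+P_+$ with $\nu_j\ge d$ for all $j$. Let $\mathbf B\ni1$ be a homogeneous basis of the part of $U_\A^+$ of height at most $d$. By (P1) there are weight vectors $z_b\in\Vmax(\nu)$, $b\in\mathbf B$, with $\xi_\nu(b'z_b)=\delta_{b,b'}$. Put
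\[
\omega_u:=\sum_{b\in\mathbf B}(S(b)\cdot f_u)\ot z_b .
\]
Then $(1\ot\xi_\nu x)(\omega_u)=S(x)\cdot f_u$ for all $x\in U^+$. Hence
\[
(1\ot\xi_\nu x)(E_j\omega_u)=\big(E_jS(x)+K_jS(xE_j)\big)\cdot f_u=0,
\]
and so $E_j\omega_u=0$. For $\xi\in\xi_\nu\UA$, consider $g_u:=\sum_b(S(b)\cdot f_u)\,c(\xi,z_b)$. It lies in $\OO$, is killed by all $E_j$, and has column weight $\nu-\la$. Thus $g_u\in\cC_1(\nu-\la)$. The action of $S(b)$ commutes with left multiplication by $t_{u,1}^\la$, so
\[
\sum_ut^\la_{u,1}g_u=\sum_b(S(b)\cdot1)\,c(\xi,z_b)=c(\xi,e_\nu).
\]
We have shown that $\cC':=c(\xi_\nu\UA,e_\nu)$ is contained in $\sum_ut^\la_{u,1}\cC_1(\nu-\la)$.

Step 2. Choose $\kappa\in P_+$ such that $\kappa+\eta$ is dominant for every weight $\eta$ of $V(\nu)$. We claim that $\cC'\,\cC_1(\kappa)=\cC_1(\nu+\kappa)$. With Step 1, this proves the assertion for $\mu'=\nu-\la+\kappa$.

It suffices to check the claim over each residue field $\Bbbk$ of $\A$. Dually, we must show that the map
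\[
\Vmin(\nu+\kappa)_\Bbbk\longrightarrow N:=\Vmax(\nu)_\Bbbk\ot\Vmin(\kappa)_\Bbbk,\qquad e_{\nu+\kappa}\mapsto e_\nu\ot e_\kappa,
\]
is injective. List a weight basis $z_1=e_\nu,z_2,\dots$ of $\Vmax(\nu)_\Bbbk$ so that $\hgt(\nu-\wt z_r)$ is non-decreasing. Let $N_r$ be the submodule generated by the $z_s\ot e_\kappa$ with $s\le r$. These submodules exhaust $N$, since $e_\kappa$ generates $\Vmin(\kappa)_\Bbbk$. The quotient $N_r/N_{r-1}$ is generated by a highest weight vector of weight $\kappa+\wt z_r$, and its set of weights is $W$-stable. By (P1) it is a quotient of $\Vmin(\kappa+\wt z_r)_\Bbbk$. Weyl's character formula gives
\[
\sum_r\dim V(\kappa+\wt z_r)=\dim V(\nu)\cdot\dim V(\kappa)=\dim N.
\]
So all these quotient maps are isomorphisms. The case $r=1$ is the required injectivity.
\end{proof}

\subsection{Coordinates on a cell}

Fix $u,v\in W$ and write $t^\mu=t^\mu_{u,v}$. For $\gamma=\sum_j\gamma^j\alpha_j\in Q$, let $\cR(\la;\gamma)$ be the part of $\cR_u(\la)$ of column weight $v(\la-\gamma)$. Let $\cC(\la;\gamma)$ be the part of $\cC_v(\la)$ of row weight $u(\la-\gamma)$. Both vanish unless $\gamma\in Q_+$.

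\begin{lemma}\label{lem:rows}
Let $\la,\mu\in P_+$ and $\gamma\in Q$.
\begin{enumerate}
\item[\rm(i)] If $\la_j\ge\gamma^j$ for all $j$, then $t^\mu\,\cR(\la;\gamma)=\cR(\la+\mu;\gamma)=\cR(\la;\gamma)\,t^\mu$.
\item[\rm(ii)] If $\la_i=0$ and $\la_j\ge\gamma^j$ for all $j\neq i$, then, with the notation \eqref{eq:abcd},
\[
\cR(\la+m\vp_i;\gamma)=\sum_{n=0}^m\ma^{m-n}\mb^n\,\cR(\la;\gamma-n\alpha_i)\qquad(m\ge0).
\]
\end{enumerate}
The transposed statements hold for the spaces $\cC(\la;\gamma)$.
\end{lemma}

\begin{proof}
First let $v=1$. To $f=c(\xi_{u\la},z)\in\cR(\la;\gamma)$ attach the functional $\phi_f(x):=\xi_\la(xz)$ on $U^+_\gamma$. By (P1), for any $\la\in P_+$ this identifies $\cR(\la;\gamma)$ with the functionals that are $\A$-valued on $U_\A^+$ and vanish on every $E_j^{\la_j+1}U^+$. The condition at $j$ is empty if $\la_j\ge\gamma^j$. The coproduct formula gives
\[
\phi_{t^\mu f}=q^{(\mu,\gamma)}\phi_f,\qquad \phi_{ft^\mu}=\phi_f .
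\]
This proves (i).

For (ii) we use induction on $m$. Let $m\geq1$ and $f\in\cR(\la+m\vp_i;\gamma)$. The functional $x\mapsto\phi_f(E_i^{(m)}x)$ vanishes on $E_iU^+$. So it equals $\phi_g$ for some $g=c(\xi_{u\la},z)\in\cR(\la;\gamma-m\alpha_i)$. Since $\xi_\la E_i=0$,
\[
\phi_{\mb^mg}(E_i^{(m)}x)=(\xi_{ms_i\vp_i}\ot\xi_\la)\big(x(e_{ms_i\vp_i}\ot z)\big)=q^r\phi_g(x),
\]
where $r=(ms_i\vp_i,\gamma-m\alpha_i)$. The functional of $f-q^{-r}\mb^mg$ therefore vanishes on $E_i^mU^+$. Hence this element lies in $\ma\,\cR(\la+(m-1)\vp_i;\gamma)$, and the induction is complete.

For general $v$ we use Lusztig's symmetries $T_j=T''_{j,1}$, acting on $\OO$ through the left action. They preserve each $\cR_u(\la)$, reflect column weights, and satisfy $T_j^{\pm1}(t^\mu_{u,w})\doteq t^\mu_{u,s_jw}$. On a tensor product, $T_j$ acts as $(T_j\ot T_j)\circ\sum_{n\ge0}c_nF_j^{(n)}\ot E_j^{(n)}$ with scalars $c_n$ and $c_0=1$ \cite[5.3.4]{Lu1}. Consequently,
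\begin{align*}
T_j(fg)&=T_j(f)\,T_j(g)&&\text{if }E_j\cdot g=0,\\
T_j^{-1}(fg)&=T_j^{-1}(f)\,T_j^{-1}(g)&&\text{if }E_j\cdot f=0 .
\end{align*}
Note that $E_j$ kills $t^\mu_{u,w}$ whenever $s_jw>w$. Take a reduced word $v=s_{j_1}\cdots s_{j_p}$, and put $T=T_{j_1}\cdots T_{j_p}$ and $T'=T_{j_1}^{-1}\cdots T_{j_p}^{-1}$. If $\ell(vw)=\ell(v)+\ell(w)$, we obtain
\[
T(f\,t^\mu_{u,w})\doteq T(f)\,t^\mu_{u,vw},\qquad T'(t^\mu_{u,w}\,f)\doteq t^\mu_{u,vw}\,T'(f).
\]
Taking $w=1$ transports (i) from $(u,1)$ to $(u,v)$. Taking $w=1$ and $w=s_i$ transports (ii), provided $vs_i>v$.

Finally, (ii) says that the part of $\cR_u(\la+m\vp_i)$ of a given column weight lies in $\sum_n\ma^{m-n}\mb^n\cR_u(\la)$. This statement and its hypothesis are unchanged when $(v,\gamma)$ is replaced by $(vs_i,m\alpha_i+s_i\gamma)$. So (ii) also holds when $vs_i<v$.
\end{proof}

We define $\A$-submodules of $\cF$ by the directed unions
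\[
\cX_\gamma=\cX^{u,v}_\gamma:=\bigcup_{\la\in P_+}t^{-\la}\cR(\la;\gamma),\qquad
\cY_\gamma=\cY^{u,v}_\gamma:=\bigcup_{\la\in P_+}t^{-\la}\cC(\la;\gamma).
\]
By Lemma \ref{lem:rows}(i), both unions are attained as soon as $\la_j\ge\gamma^j$ for all $j$. So $\cX_\gamma$ and $\cY_\gamma$ are finitely generated. The same lemma shows that they are stable under conjugation by every $t^\mu$, $\mu\in P$. We have $\cX_0=\cY_0=\A$. The next result compares adjacent cells.

\begin{corollary}\label{cor:wall}
For $i\in I$, $u'\in\{u,us_i\}$ and $v'\in\{v,vs_i\}$,
\[
\cX_\gamma^{u,v}\subseteq\cX^{u',vs_i}_{s_i\gamma}+\sum_{n\ge1}(\mx_i^{u,v})^n\cX^{u,v}_{\gamma-n\alpha_i},
\qquad
\cY_\gamma^{u,v}\subseteq\cY^{us_i,v'}_{s_i\gamma}+\sum_{n\ge1}(\my_i^{u,v})^n\cY^{u,v}_{\gamma-n\alpha_i}.
\]
\end{corollary}

\begin{proof}
Take $\la$ as in Lemma \ref{lem:rows}(ii) and $m$ large. Multiplying that identity on the left by $t^{-\la}\ma^{-m}$ gives $\cX_\gamma=\sum_n(\mx_i^{u,v})^n\,t^{-\la}\cR(\la;\gamma-n\alpha_i)$. Since $\la_i=0$, we have $t^\la=t^\la_{u',vs_i}$, $\cR_u(\la)=\cR_{u'}(\la)$ and $v(\la-\gamma)=vs_i(\la-s_i\gamma)$. So the term $n=0$ lies in $\cX^{u',vs_i}_{s_i\gamma}$. The second inclusion follows by transposition.
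\end{proof}

The following is a form of the Gauss decomposition.

\begin{proposition}\label{prop:gauss}
Every $f\in\OO$ of row weight $u\eta$ lies in a finite sum of spaces $t^\nu\cY_\gamma\cX_{\gamma'}$ with $\nu\in\eta+Q$ and $\gamma,\gamma'\in Q_+$.
\end{proposition}

\begin{proof}
Put $N:=\sum_{\la',\la''}\cC_v(\la')\cR_u(\la'')$. It is stable under left multiplication by $t^\mu$ for $\mu\in P_+$. It suffices to show that $t^\mu f\in N$ for some $\mu\in P_+$. Indeed, by the grading only the terms with $\la'+\la''\in\mu+\eta+Q$ are then needed, and
\[
t^{-\mu}\,\cC(\la';\gamma)\,\cR(\la'';\gamma')\subseteq t^{\la'+\la''-\mu}\,\cY_\gamma\cX_{\gamma'} .
\]

We may assume that $f\ne0$ has degree $(u\eta,v\eta')$. If $f_\la\neq0$, then $\la-\eta$ and $\la-\eta'$ lie in $Q_+$. We use induction on the largest value $d$ of $\hgt(\la-\eta)$ over these $\la$. Replacing $f$ by $t^\mu f$ adds $\mu$ to $\eta$ and $\eta'$ and does not increase $d$. So we may assume that all $\eta_j$ are as large as we wish compared with $d$ and $\eta-\eta'$.

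Let $f_\la\neq0$ with $\hgt(\la-\eta)=d$. The projector $1_\la$ kills every other simple module that contributes to $f$. Hence $f_\la(x1_\la y)=f(x1_\la y)\in\A$ for $x,y\in\UA$. Now $c(\xi,z)(x1_\la y)=\xi(xe_\la)\,\xi_\la(yz)$ for coefficients of $V(\la)$. It follows that $f_\la$ is a sum of terms $c(\xi,z)$, with $\xi\in\Vmin(\la)^*$ of weight $u\eta$ and $z\in\Vmax(\la)$ of weight $v\eta'$.

Write $\la=\la'+\la''$, where all $\la'_j$ and $\la''_j$ exceed the heights of $\la-\eta$ and $\la-\eta'$. Regard $V(\la)$ as a summand of $V(\la')\ot V(\la'')$. By Lemma \ref{lem:rows}(i), $z$ is the projection of $e_{v\la'}\ot z''$ for a weight vector $z''\in\Vmax(\la'')$. By its transpose, $\xi$ is the restriction of $\xi'\ot\xi_{u\la''}$ for a weight vector $\xi'\in\Vmin(\la')^*$. The product
\[
c(\xi',e_{v\la'})\,c(\xi_{u\la''},z'')\in N
\]
has the same degree as $f$. Its $\la$-component is $c(\xi,z)$, and its other components have highest weight less than $\la$. Subtracting all these products from $f$ gives zero or lowers $d$.
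\end{proof}

For Ore sets of minors in the whole algebra, see \cite[9.1.10]{Jo2} and \cite{Sk}. We need the Ore condition in arbitrary subalgebras.

\begin{corollary}\label{cor:ore}
Let $M\subseteq\OO$ be an $\A$-subalgebra containing a minor $t$. The powers of $t$ form a left and right Ore set in $M$.
\end{corollary}

\begin{proof}
Let $t=t_{u,v}^\mu$ and $f\in M$. By Proposition \ref{prop:gauss}, $f$ lies in a finitely generated $\A$-module that is stable under conjugation by $t^{\pm1}$. The Cayley--Hamilton theorem gives $t^nft^{-n}=\sum_{0\le j<n}c_jt^jft^{-j}$ for some $n$ and some $c_j\in\A$. Therefore $t^nf\in Mt$. In the same way $ft^n\in tM$ for some $n$. Iterating these inclusions gives the two Ore conditions.
\end{proof}

\section{Finiteness over the algebra of minors}\label{finite}

Throughout this section, $\Lambda\subseteq P_+$ satisfies the following condition, which is weaker than (M1).
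\begin{enumerate}
\item[(M0)] The set $W\Lambda$ generates $P\ot\mathbb Q$ as a convex cone.
\end{enumerate}
If $G$ is simple, this only says that $\Lambda$ contains a non-zero weight. Put $M=M_\Lambda$.

\subsection{A growth function}

By Lemma \ref{lem:commute} and \eqref{eq:cartan}, the algebra $\OO$ is finitely generated. Fix a block $H\ni1$ that generates it. For a block $B$, define
\[
\delta(B):=\min\{r\ge0\mid B\subseteq MH^r\}.
\]
Since blocks commute, $\delta(BB')\le\delta(B)+\delta(B')$. For $\nu\in P_+$, let $B(\nu):=\UA\cdot\cC_1(\nu)$ be the block spanned by the matrix coefficients of the lattice $\Vmin(\nu)$. By \eqref{eq:cartan}, $B(\nu+\nu')\subseteq B(\nu)B(\nu')$. So the limit
\[
h(\nu):=\lim_{n\to\infty}\frac{\delta(B(n\nu))}{n}\ \geq 0
\]
exists, $h(m\nu)=mh(\nu)$, and $h(\nu+\nu')\le h(\nu)+h(\nu')$. We extend $h$ to rational dominant weights by homogeneity. Our aim is to show that $h=0$.

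\begin{lemma}\label{lem:almost}
For each $\la\in P_+$ there is a block $H_\la$ such that $\cC_w(n\la)$ and $\cR_w(n\la)$ lie in $D_\la^nH_\la$ for all $n\ge0$ and $w\in W$.
\end{lemma}

\begin{proof}
Take $\mu$ as in Proposition \ref{prop:cover}. By Lemma \ref{lem:unity} there is a block $H'$ with $1\in\cC_w(\mu)H'$ for all $w$. Then
\[
\cC_w(n\la)\subseteq\cC_w(n\la+\mu)H'\subseteq D_\la^n\,B(\mu)H'.
\]
Let $H_\la$ be a block containing $B(\mu)H'$ and its transpose.
\end{proof}

\begin{lemma}\label{lem:hzero}
We have $h(\la)=0$ for all $\la\in\Lambda$.
\end{lemma}

\begin{proof}
Fix $n\ge1$, and take $\mu$ as in Proposition \ref{prop:cover} for the weight $n\la$. For $j\ge0$,
\[
\cC_1((j+1)n\la+\mu)\subseteq\sum_u\cR_u(n\la)\,B(jn\la+\mu).
\]
The right side is stable under the left action of $\UA$, so it contains $B((j+1)n\la+\mu)$. By Lemma \ref{lem:almost} it is contained in $MH_\la B(jn\la+\mu)$. Hence
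\[
\delta(B(jn\la+\mu))\le j\,\delta(H_\la)+\delta(B(\mu)).
\]
Choose a block $H'$ with $1\in\cC_1(\mu)H'$. Then $B(jn\la)\subseteq B(jn\la+\mu)H'$. Letting $j\to\infty$ gives $n\,h(\la)\le\delta(H_\la)$. The right side does not depend on $n$, so $h(\la)=0$.
\end{proof}

For $J\subseteq I$, let $W_J$ be the corresponding parabolic subgroup, with longest element $w_J$.

\begin{lemma}\label{lem:levi}
Let $\la,\kappa,\nu\in P_+$ satisfy $\nu=w_J\la+\kappa$ and $\nu_j=0$ for all $j\in J$. Then $h(\nu)\le h(\la)+h(\kappa)$.
\end{lemma}

\begin{proof}
Let $U_J$ be the Levi subalgebra of type $J$, and put $V_J(\la)=U_Je_\la$. This is a simple $U_J$-module, and it is killed by the $E_j$ with $j\notin J$. Choose a weight basis $z_1=e_\la,z_2,\dots$ of $V_J(\la)\cap\Vmin(\la)$.

Form the dual left module of $V_J(\la)$ using $S$, and shift its grading by $\nu$. Its lowest weight is $\nu-\la=w_J\kappa$, so it is isomorphic to $V_J(\kappa)$. Let $z^1,z^2,\dots\in V_J(\kappa)$ correspond to the dual basis, with the isomorphism normalized by $z^1=e_{w_J\kappa}$. The $\A$-span of the $z^r$ is stable under the divided powers in $U_J$. Its part of weight $\kappa$ is therefore $\A e_\kappa$. It is also stable under $U_\A^+$, and hence $z^r\in\Vmax(\kappa)$.

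The vector $\sum_rz_r\ot z^r$ has weight $\nu$ and is killed by all $E_j$, $j\in I$. The functional $\xi_\la\ot\xi_{w_J\kappa}$ has weight $\nu$ and takes the value $1$ on it. Thus
\[
\Delta_{\nu,\nu}=\sum_rc(\xi_\la,z_r)\,c(\xi_{w_J\kappa},z^r)\in\cR_1(\la)\,\cR_{w_J}(\kappa).
\]
Transposing, we get $\Delta_{\nu,\nu}\in\cC_1(\la)\cC_{w_J}(\kappa)\subseteq B(\la)B(\kappa)$. The last space is a block, so it contains $D_\nu$. Lemma \ref{lem:almost} now gives $B(n\nu)\subseteq(B(\la)B(\kappa))^nH_\nu$, whence
\[
h(\nu)\le\delta(B(\la))+\delta(B(\kappa)).
\]
Apply this to $m\la,m\kappa,m\nu$, divide by $m$, and let $m\to\infty$.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}\label{thm:finite}
If $\Lambda$ satisfies {\rm(M0)}, then $\OO$ is finitely generated as a left and as a right $M_\Lambda$-module.
\end{theorem}

\begin{proof}
Choose a finite set $\Lambda_0\subseteq\Lambda$ such that the convex hull $\Pi$ of $W\Lambda_0$ has $0$ in its interior. The dominant points of $\Pi$ form a rational polytope. By convexity, $h$ attains a maximum on the rational points of this polytope, say at $\nu$. Put $J=\{j\mid\nu_j=0\}$. Let $\Psi$ be the smallest face of $\Pi$ containing $\nu$, possibly $\Pi$ itself. It is stable under $W_J$.

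We claim that $\Psi$ contains an element of $\Lambda_0$. Choose $\varphi$ such that $\Psi$ is the set where $(\varphi,\cdot)$ is maximal on $\Pi$, and choose $w\in W$ with $w\varphi$ dominant. As $\nu$ is dominant, $(w\varphi,\nu)\ge(\varphi,\nu)$. So $\nu\in w\Psi$, which forces $w\Psi=\Psi$. Thus we may take $\varphi$ dominant. The face $\Psi$ contains a point of $W\Lambda_0$, and then it also contains the dominant conjugate $\la\in\Lambda_0$ of that point. This proves the claim.

Now $w_J\la\in\Psi$, and $\nu$ lies in the relative interior of $\Psi$. For small rational $\epsilon>0$ we can write
\[
\nu=\epsilon\,w_J\la+(1-\epsilon)\nu',\qquad \nu'\in\Pi .
\]
The weight $\nu'$ is dominant, because $(w_J\la)_j\le0$ for $j\in J$ and $\nu_j>0$ for $j\notin J$. Lemmas \ref{lem:hzero} and \ref{lem:levi} give
\[
h(\nu)\le(1-\epsilon)h(\nu')\le(1-\epsilon)h(\nu).
\]
Hence $h(\nu)=0$, and $h$ vanishes identically.

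By Lemma \ref{lem:commute}, $H\subseteq\sum_{\mu,\mu'\in\Xi}\cC_1(\mu)\cC_{w_0}(\mu')$ for a finite set $\Xi\subseteq P_+$. By the same lemma and \eqref{eq:cartan}, $H^n$ lies in the sum of the blocks $B(\mu)B(\mu')$, where $\mu$ and $\mu'$ are sums of $n$ elements of $\Xi$. Therefore
\[
\delta(H^n)\le2\sum_{\mu\in\Xi}\ \max_{m\le n}\delta(B(m\mu))=o(n).
\]
In particular $H^n\subseteq MH^{n-1}$ for some $n$, and then $\OO=MH^{n-1}$. For the right module, apply this result to $-w_0\Lambda$ and use the anti-automorphism of Section \ref{prelim}.
\end{proof}

\section{Generation via minors of prescribed highest weights}\label{minors}

We first move condition (M2) to the simple roots.

\begin{lemma}\label{lem:simple}
Suppose that $\Lambda\subseteq X\cap P_+$ satisfies {\rm(M2)}. Every $W$-orbit of roots contains a simple root $\alpha_k$ for which there is $\la\in X\cap P_+$ with $\la_k=1$ and $D_\la\subseteq M_\Lambda$.
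\end{lemma}

\begin{proof}
Put $\Lambda'=\{\la\in X\cap P_+\mid D_\la\subseteq M_\Lambda\}$. Let $\la\in\Lambda'$ with $\la_j=1$. Multiplying the first identity of \eqref{eq:det}, for the index $j$, by $t_{u,v}^{2(\la-\vp_j)}$ shows that $\la+s_j\la=2\la-\alpha_j$ lies in $\Lambda'$.

By (M2) there are $\la\in\Lambda'$ and a positive root $\beta$ in the given orbit with $\langle\la,\beta^\vee\rangle=1$. Choose such a pair with $\beta^\vee$ of least height. Suppose that $\beta$ is not simple, and choose $j$ with $m:=\langle\alpha_j,\beta^\vee\rangle>0$. Then $s_j\beta^\vee$ is a positive coroot of smaller height, and
\[
0\le\langle\la,s_j\beta^\vee\rangle=1-m\la_j .
\]
If $\la_j=0$, the pair $(\la,s_j\beta)$ contradicts minimality. Otherwise $m=\la_j=1$, and the pair $(\la+s_j\la,s_j\beta)$ contradicts minimality.
\end{proof}

\subsection*{The main results}

\begin{theorem}\label{thm:main}
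Let $\Lambda\subseteq X\cap P_+$, and let $\Bbbk$ be a non-zero commutative $\A$-algebra. The map $M_\Lambda\ot_\A\Bbbk\to\OO_X\ot_\A\Bbbk$ is surjective if and only if {\rm(M1)} and {\rm(M2)} hold.
\end{theorem}

\begin{proof}
Suppose that the map is surjective. For $\mu\in X$, the minor $\Delta_{\mu,\mu}$ takes the value $1$ at $1_\mu$, so its image in $\OO_X\ot\Bbbk$ is not zero. Comparing row weights gives (M1).

For $i\in I$, put $\partial_i(f)=f(F_i)$. Then
\begin{equation}\label{eq:der}
\partial_i(fg)=\partial_i(f)\,g(K_i^{-1})+f(1)\,\partial_i(g),
\end{equation}
so the kernel of $\partial_i$ on $\OO_X\ot\Bbbk$ is a subalgebra. It is proper. Indeed, if $\nu\in X\cap P_+$ and $\nu_i>0$, then $F_ie_\nu$ is a basis of its weight space in $\Vmin(\nu)$, so $\partial_i$ takes the value $1$ on $\cC_1(\nu)$. Hence $\partial_i(\Delta_{\mu',\mu})\neq0$ for some $W$-conjugate $\mu,\mu'\in W\Lambda$. This forces $\mu'=\mu-\alpha_i$, and $(\mu',\mu')=(\mu,\mu)$ gives $\mu_i=1$. Every root is conjugate to a simple root, so (M2) holds.

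Conversely, assume (M1) and (M2). It suffices to prove $M_\Lambda=\OO_X$. Suppose that this fails. The algebra $\OO_X$ is a direct summand of the $M_\Lambda$-bimodule $\OO$, so it is finitely generated on both sides by Theorem \ref{thm:finite}. By Zorn's lemma there is a maximal proper $\A$-subalgebra $M\subsetneq\OO_X$ containing $M_\Lambda$. Let $\mathfrak c$ be its conductor, the largest two-sided ideal of $\OO_X$ contained in $M$.

\smallskip
Step 1 (a family of cells). The grading of $\OO$ by $P/X$ gives $\mathfrak c\OO\cap\OO_X=\mathfrak c$. So $\mathfrak c\OO$ is a proper right ideal of $\OO$. Put
\[
\Sigma:=\{(u,v)\in W\times W\mid t^\mu_{u,v}\notin\mathfrak c\OO\ \text{ for all }\mu\in P_+\}.
\]
Since $W$ is finite, there is one $\mu\in P_+$ with $t^\mu_{u,v}\in\mathfrak c\OO$ for all $(u,v)\notin\Sigma$. Lemma \ref{lem:unity} shows that $\Sigma$ is not empty. Lemma \ref{lem:exchange} gives the following exchange property.
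\begin{enumerate}
\item[(E)] Let $(u,v)\in\Sigma$ and $i\in I$. Then $(u',vs_i)\in\Sigma$ for some $u'\in\{u,us_i\}$, and $(us_i,v')\in\Sigma$ for some $v'\in\{v,vs_i\}$.
\end{enumerate}

\smallskip
Step 2 (localization). Let $\mathcal S$ be the multiplicative set generated by those minors $t^\mu_{u,v}$, with $(u,v)\in\Sigma$ and $\mu\in P_+$, that lie in $M$. By Corollary \ref{cor:ore} and induction on the number of factors, $\mathcal S$ is an Ore set of $M$. Put $R:=\mathcal S^{-1}M\subseteq\cF$. We claim that
\begin{equation}\label{eq:sat}
R\cap\OO_X=M .
\end{equation}
Let $t$ be one of the generators of $\mathcal S$. By maximality, the algebra $M[t^{-1}]\cap\OO_X$ is $M$ or $\OO_X$. In the second case, finiteness on both sides gives $n$ with $t^n\OO_X\subseteq M$ and $\OO_Xt^n\subseteq M$. Then $\OO_Xt^{2n}\OO_X\subseteq M$, so $t^{2n}\in\mathfrak c$. This contradicts the definition of $\Sigma$. Hence $f\in\OO_X$ and $tf\in M$ imply $f\in M$. Removing the factors of a denominator one at a time proves \eqref{eq:sat}.

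For $(u,v)\in\Sigma$, consider the group
\[
\Gamma_{u,v}:=\{\mu\in X\mid t^{\mu}_{u,v}\in R\text{ and }t^{-\mu}_{u,v}\in R\}.
\]
By \eqref{eq:sat} and the definition of $\mathcal S$, it contains every dominant $\mu\in X$ with $t^\mu_{u,v}\in R$. In particular it contains $\Lambda$.

\smallskip
Step 3 (good indices). Call $k\in I$ \emph{good} if, for every $(u,v)\in\Sigma$, the group $\Gamma_{u,v}$ contains
\begin{enumerate}
\item[(a)] a weight $\mu$ with $\mu_k=1$ such that $t^\mu_{u',v'}\in R$ for all $u'\in\{u,us_k\}$ and $v'\in\{v,vs_k\}$, and
\item[(b)] a dominant weight $\la$ with $\la_k>0$.
\end{enumerate}
By Lemma \ref{lem:simple}, every $W$-orbit of roots contains a simple root with good index.

Let $k$ be good and $(u,v)\in\Sigma$. With the notation \eqref{eq:abcd} for the index $k$, we claim that
\begin{equation}\label{eq:good}
\ma^{-1}\mb,\ \ma^{-1}\mc,\ \ma^{-1}\md\in R,\qquad \alpha_k\in\Gamma_{u,v}.
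\end{equation}
The three fractions have the form $t_{u,v}^{-\mu}t^\mu_{u',v'}$ with $\mu$ as in (a), so they lie in $R$. By \eqref{eq:det}, $t_{u,v}^{-\alpha_k}\in R$. For $\la$ as in (b), the weight $2\la-\alpha_k$ is dominant and $t_{u,v}^{2\la-\alpha_k}\in R$. So $2\la-\alpha_k\in\Gamma_{u,v}$, and \eqref{eq:good} follows.

\smallskip
Step 4 (all indices are good). Two simple roots are $W$-conjugate exactly when they are joined by a path of simple edges in the Dynkin diagram. So let $k$ be good and let $j$ be joined to $k$ by a simple edge. We must show that $j$ is good.

Fix $(u,v)\in\Sigma$. Identify $\langle s_k,s_j\rangle$ with $S_3$ by $s_k=(12)$ and $s_j=(23)$. This group permutes the weights $\eta_1=\vp_k$, $\eta_2=\eta_1-\alpha_k$, $\eta_3=\eta_2-\alpha_j$. Put
\[
g_{rs}:=\Delta_{u\eta_r,\,v\eta_s}\qquad(1\le r,s\le3).
\]
Call $(\sigma,\pi)\in S_3\times S_3$ \emph{admissible} if $(u\sigma,v\pi)\in\Sigma$. For an admissible pair, \eqref{eq:good} gives
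\begin{equation}\label{eq:adm}
g_{\sigma(1)\pi(1)}^{-1}\,g_{\sigma(r)\pi(s)}\in R
\end{equation}
for $r,s\le2$. By (E), one of $(\sigma,\pi s_j)$ and $(\sigma s_j,\pi s_j)$ is admissible. Hence \eqref{eq:adm} also holds for $(r,s)=(1,3)$. In particular $g_{11}^{-1}g_{1s}\in R$ for all $s$.

Now let $r\in\{2,3\}$. There is an admissible pair $(\sigma,\pi)$ with $\sigma(1)=\pi(1)=1$ and $\sigma(2)=r$. For $r=2$ take the identity, and for $r=3$ use (E) at $j$. By (E) at $k$, one of $(\sigma s_k,\pi)$ and $(\sigma s_k,\pi s_k)$ is admissible. So there is $p\in\{\pi(1),\pi(2)\}$ such that $g_{rp}^{-1}g_{rs}\in R$ for all $s$. Also $g_{11}^{-1}g_{rp}\in R$, by \eqref{eq:adm} for $(\sigma,\pi)$. Multiplying, we conclude that
\[
g_{11}^{-1}g_{rs}\in R\qquad(1\le r,s\le3).
\]

The second identity of \eqref{eq:det} now gives $t^{-\alpha_k}_{u',v'}\in R$ for all $u'\in\{u,us_j\}$ and $v'\in\{v,vs_j\}$. Since $\langle-\alpha_k,\alpha_j^\vee\rangle=1$, the weight $-\alpha_k\in\Gamma_{u,v}$ satisfies (a) for $j$. The weight $2\la-\alpha_k$ of Step 3 satisfies (b) for $j$. So $j$ is good.

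\smallskip
Step 5 (the remaining coordinates). By \eqref{eq:good}, for all $(u,v)\in\Sigma$ and all $i$ the elements $\mx_i^{u,v}$ and $\my_i^{u,v}$ lie in $R$. Moreover $\Gamma_{u,v}\supseteq\Lambda+Q\supseteq W\Lambda$, so $\Gamma_{u,v}=X$ by (M1).

We show that $\cX_\gamma^{u,v}\subseteq R$ for all $(u,v)\in\Sigma$ simultaneously, by induction on the height of $\gamma\in Q_+$. This is clear for $\gamma=0$. If $\gamma\ne0$, then $(\gamma,\gamma)>0$, so $(\gamma,\alpha_i)>0$ for some $i$. By (E) there is $u'\in\{u,us_i\}$ with $(u',vs_i)\in\Sigma$. Each of $s_i\gamma$ and $\gamma-n\alpha_i$ $(n\ge1)$ has smaller height than $\gamma$, and gives the zero space if it is not in $Q_+$. Corollary \ref{cor:wall} completes the induction. In the same way, $\cY_\gamma^{u,v}\subseteq R$.

Apply Proposition \ref{prop:gauss} to any $(u,v)\in\Sigma$. It gives $\OO_X\subseteq R$. By \eqref{eq:sat}, $M=\OO_X$, which is a contradiction.
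\end{proof}

\begin{corollary}\label{cor:single}
Let $G$ be simple and $0\neq\la\in P_+$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Every matrix coefficient of $V(\la)$ lies in $\K M_{\{\la\}}$.
\item[\rm(ii)] Every matrix coefficient of $V(\la)$ that lies in $\OO$ lies in $M_{\{\la\}}$.
\item[\rm(iii)] For each root length there is a root $\beta$ of that length with $\langle\la,\beta^\vee\rangle=1$.
\item[\rm(iv)] The weight $\la$ appears in the table of Corollary B.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (iii) is (M2) for $\{\la\}$. Assume it. The monoid generated by $W\la$ is a group, since $\sum_ww\la=0$. It contains each root $\alpha$, since $\alpha=\mu-s_\alpha\mu$ for some $\mu\in W\la$. So it is the character lattice of a quotient of $\widetilde G$, and Theorem \ref{thm:main} for this quotient gives (ii). Clearly (ii) implies (i). Each $F_i$ acts non-trivially on $V(\la)$, so the argument using \eqref{eq:der} shows that (i) implies (iii).

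It remains to make (iii) explicit. A positive coroot $\beta^\vee=\sum c_i\alpha_i^\vee$ pairs to $1$ with $\la$ exactly when $c_k=\la_k=1$ for some $k$ and $\la$ vanishes on the rest of the support of $\beta$. This settles the simply-laced types. Suppose that there are two root lengths. If $\beta$ is short, then $c_i$ is divisible by $2$ (by $3$ in type $G_2$) whenever $\alpha_i$ is long. So the condition for short roots is that $\la_k=1$ for some short $\alpha_k$.

If $\beta$ is long, its support is connected and contains a long simple root. So either $\la_k=1$ for a long $\alpha_k$, or $\la_k=1$ for a short $\alpha_k$ and $\la$ vanishes at all other nodes of the path from $k$ to the nearest long node. Conversely, the sum of the simple coroots along such a path is the coroot of a long root. Writing out the two conditions in each type gives the table.
\end{proof}

We finally drop (M1) and (M2). Let $L\subseteq P\times P$ be the group generated by the degrees $(u\la,v\la)$ with $\la\in\Lambda$ and $u,v\in W$. Let $\OO_L\subseteq\OO$ be the sum of the homogeneous components with degree in $L$. It is a subalgebra containing $M_\Lambda$.

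\begin{theorem}\label{thm:birational}
Let $\Lambda\subseteq P_+$ satisfy {\rm(M0)}. Then $M_\Lambda$ is an Ore domain, and
\[
\OO\cap\operatorname{Frac}(M_\Lambda)=\OO_L .
\]
Moreover, $M_\Lambda$ contains a non-zero two-sided ideal of $\OO_L$. In particular, $\operatorname{Frac}(M_\Lambda)=\operatorname{Frac}(\OO_L)$.
\end{theorem}

\begin{proof}
By the Peter--Weyl decomposition, the domain $\OO_\K$ has polynomial growth. So it contains no free algebra of rank two, and all its subalgebras are Ore domains \cite[Chapter 4]{KL}. Put $R=\operatorname{Frac}(M_\Lambda)\subseteq\cF$ and $M'=R\cap\OO$. If $f\in\OO$ and $sf\in M_\Lambda$ with $0\neq s\in M_\Lambda$, the grading by $(P\times P)/L$ shows that $f\in\OO_L$. So $M'\subseteq\OO_L$. We prove the opposite inclusion first modulo $q-1$.

The commutative domain $\overline\OO=\OO/(q-1)\OO$ carries the Poisson bracket induced by $(fg-gf)/(q-1)$. The image of $M'$ is closed under this bracket, and so is its field of fractions $\cE$. In Steps 1 and 2 all elements are taken in $\operatorname{Frac}(\overline\OO)$. For homogeneous fractions $f,g$, write $f\sim g$ if they have the same degree and $f/g\in\cE^\times$.

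\smallskip
Step 1. Let $\Gamma$ be the group of all $\mu\in P$ such that $t^\mu_{u,v}\in\cE$ for all $u,v$. It contains $\Lambda$. Let $\mu\in\Gamma$ and $i\in I$ with $n:=\mu_i\ne0$. If $us_i>u$ and $vs_i>v$, then \eqref{eq:qmat} gives $\{\ma,\md\}=(\alpha_i,\alpha_i)\,\mb\mc$. The element $t_{u,v}^{\mu-n\vp_i}$ Poisson commutes with $\ma$ and $\md$. Therefore
\[
\frac{\{t^\mu_{u,v},\,t^\mu_{us_i,vs_i}\}}{t^\mu_{u,v}\,t^\mu_{us_i,vs_i}}=n^2(\alpha_i,\alpha_i)\,\frac{\mb\mc}{\ma\md}\ \in\ \cE .
\]
Hence $\ma\md\sim\mb\mc\sim\ma\md-\mb\mc=t^{2\vp_i-\alpha_i}_{u,v}$. These equivalences are unaffected by permuting the rows or columns of \eqref{eq:abcd}. So for all $u,v$ we obtain
\begin{equation}\label{eq:sim}
\mx_i^{us_i,v}\sim\mx_i^{u,v},\qquad \my_i^{u,vs_i}\sim\my_i^{u,v},\qquad t_{u,v}^{-\alpha_i}\sim\mx_i^{u,v}\my_i^{u,v}.
\end{equation}
We have $(\mx_i^{u,v})^n=t^\mu_{u,vs_i}/t^\mu_{u,v}\in\cE$, and likewise $(\my_i^{u,v})^n\in\cE$. Thus $n\alpha_i\in\Gamma$, and $s_i\mu\in\Gamma$. It follows that $\Gamma$ is $W$-stable and contains $W\Lambda$. By (M0), for each $i$ some $\mu\in\Gamma$ has $\mu_i\ne0$. So \eqref{eq:sim} holds for all $i$.

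\smallskip
Step 2. Consider the group of Laurent monomials in all minors, modulo $\sim$. Let $\mathcal G_{u,v}$ be the subgroup generated by the $t^\mu_{u,v}$ $(\mu\in P)$ and the $\mx_i^{u,v}$ $(i\in I)$. By \eqref{eq:sim} it is also generated by the $t^\mu_{u,v}$ and the $\my_i^{u,v}$. For all $i,j$ we have
\[
t^\mu_{us_j,v}=t^\mu_{u,v}(\my_j^{u,v})^{\mu_j},\qquad \mx_i^{us_j,v}\sim\mx_i^{u,v}.
\]
So $\mathcal G_{u,v}$ does not depend on $u$. By symmetry it does not depend on $v$. Hence $\mathcal G_{1,1}$ is the whole group.

The degrees of $t^\mu_{1,1}$ and $\mx_i^{1,1}$ are $(\mu,\mu)$ and $(0,-\alpha_i)$. So the degree map is injective on $\mathcal G_{1,1}$, and any two Laurent monomials of the same degree are equivalent. A product of minors with degree in $L$ is therefore equivalent to a Laurent monomial in the $t^\la_{u,v}$ with $\la\in\Lambda$, and so it lies in $\cE$. These products span $\OO_L$, by Theorem \ref{thm:main} applied to $\widetilde G$ and the set $P_+$. Thus the image of $\OO_L$ lies in $\cE$.

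\smallskip
Step 3. Since $\overline\OO$ is a domain and $\bigcap_n(q-1)^n\OO=0$, the $(q-1)$-adic order is a valuation on $\OO$. It extends to a discrete valuation of the Ore field $\cF$. The elements of $R$ of non-negative valuation form a local ring $R_0\supseteq M'$ with maximal ideal $(q-1)R_0$. The algebra $\OO_L$ is a direct summand of the $M_\Lambda$-bimodule $\OO$. So by Theorem \ref{thm:finite}, $N:=R_0\OO_L$ is a finitely generated left $R_0$-module.

Let $f\in\OO_L$. By Step 2 there are $s,m\in M'$ with $s\notin(q-1)\OO$ and $sf-m\in(q-1)\OO_L$. The element $s$ is a unit of $R_0$. Hence $N=R_0+(q-1)N$, and Nakayama's lemma gives $N=R_0$. So $\OO_L\subseteq R$.

Finally, take common denominators for finite sets of generators of $\OO_L$ on each side. This gives non-zero $s,s'\in M_\Lambda$ with $s\OO_L\subseteq M_\Lambda$ and $\OO_Ls'\subseteq M_\Lambda$. Then $\OO_Ls's\OO_L\subseteq M_\Lambda$.
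\end{proof}

\begin{remark}
Rational and polynomial generation differ. Let $G=SL_3$ and $\la=2\vp_1+3\vp_2$. For every root $\alpha$, both $2\alpha$ and $3\alpha$ are differences of extremal weights, and $\la\notin Q$. Hence $\OO_L=\OO$, and every matrix coefficient is a fraction of polynomials in the $36$ minors of $V(\la)$. By Corollary \ref{cor:single}, some coefficient of $V(\la)$ is not a polynomial in them.
\end{remark}

\begin{remark}\label{limits}
Theorems \ref{thm:finite} and \ref{thm:main} hold under every specialization of $\A$, but Theorem \ref{thm:birational} does not. For $SL_2$ at $q=1$ in characteristic $p$, the minors of highest weight $p\vp_1$ are $p$-th powers, whereas the element $\mb\mc$ of degree $(0,0)$ is not a $p$-th power in the function field. Also, the proof of Theorem \ref{thm:main} is not constructive. Unlike the arguments of \cite{Oya,OQY,Dey,DD} for the quasi-minuscule module, it gives no formulas and no degree bounds. Finally, we have only considered sets of minors that contain all the minors of each chosen highest weight.
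\end{remark}

\end{document}
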